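\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Witt}{\mathfrak{W}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\KR}{\mathrm{KR}_N}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Gsm}{\Gamma_{\mathrm{sm}}}
\newcommand{\Gth}{\Gamma_{\mathrm{th}}}

\title[Invariance of the Witt action]{A short proof of invariance for the Witt action on Khovanov--Rozansky homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gu\'erin and Roz that the action of the positive Witt algebra on Khovanov--Rozansky $\gl_N$-homology is a link invariant, already at the level of the relative homotopy category.
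One degree count handles the Reidemeister moves and the sliding of twists together, and no Reidemeister chain map is written down.
Moreover, the invariant is shown to be independent of the three parameters in its definition.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Lie algebra $\Witt$ of polynomial vector fields on a line entered link homology through the work of Khovanov and Rozansky on the triply graded theory \cite{KR16}.
Qi, Robert, Sussan and Wagner made it act on $\gl_N$-foams, in a way that depends on three scalars $\lambda,\mu,s$ \cite{QRSW24}, and obtained link invariants from its subalgebra $\mathfrak{sl}_2$ \cite{QRSW23}.
Gu\'erin and Roz then treated all of $\Witt$ \cite{GR25}.
They associate a complex $C(D)$ of $\Witt$-modules to a link diagram $D$, which may carry twists called red dots.
In this paper we reprove their main theorem in the following form.

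\begin{thm}\label{thm-main}
Up to isomorphism in the relative homotopy category, $C(D)$ depends only on the oriented link presented by $D$ and on the total label of the red dots on each component.
It does not depend on $\lambda,\mu,s$.
In particular, the $\Witt$-module $\KR(D):=H^*(C(D))$ is invariant under isotopy.
\end{thm}

The theorem holds for every $N$ and over every commutative ring in which $2$ is invertible.
Its framed version is Corollary~\ref{cor-framed}.
Independence of the parameters was observed on examples in the last section of \cite{GR25}.
The statement of \cite{GR25} about cobordisms follows as well.

\begin{thm}\label{thm-funct}
Let $\Sigma$ be a connected cobordism from $D_1$ to $D_2$, where $D_i$ carries solid red dots of total label $\alpha_i$.
If $\alpha_2-\alpha_1=\chi(\Sigma)/2$, then $\KR(\Sigma)$ commutes with $\Witt$.
\end{thm}

The proof in \cite{GR25}, modeled on \cite{KR16,QRSW23}, rebuilds Reidemeister invariance with the twists in place.
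It first moves red dots through crossings, using an auxiliary variable and mapping cones with off-diagonal twists.
It then constructs equivariant exact sequences or chain maps for the first move, for two versions of the second, and for the third.
The recent extension to colored links \cite{GR26} reduces to this uncolored case.

We start instead from the classical invariance theorem, which says nothing about $\Witt$, and show that its maps are forced to be equivariant on homology.
The reason is that state spaces carry an invariant bilinear form.
On a line with such a form, the action on a generator $v$ is determined by the norm $\langle v,v\rangle$.
Lee's decomposition supplies the lines, and the norms we need are determined up to constants by their degrees and a bound on their poles.
A truncation then lifts the result from homology to complexes.

\subsection{Attributions}
The foam action, the red dots and the complex $C(D)$ come from \cite{QRSW24,QRSW23,GR25}, but no result of \cite{QRSW23,GR25,GR26} is used.
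Lemma~\ref{lem-lee} is the decomposition of Lee and Gornik \cite{Lee05,Gor04}, in the idempotent form of \cite{BM06,RoW16}.
Confining an ambiguity to the endomorphisms of a trivial tangle and then computing it in Lee's theory is the strategy used for functoriality in \cite{Bla10,ETW18}, after \cite{BN05}.
Lemma~\ref{lem-pole} is a version for webs of the Kempe move argument of \cite{RW20}.
For $N=2$, Sano showed from the explicit Reidemeister maps that their effect on Lee classes is governed by writhe and Seifert circles \cite{San20}.

\subsection{Outline}
Sections~\ref{sec-alg} and~\ref{sec-foam} fix notation, state the facts about foams that we use, and introduce the invariant form.
Section~\ref{sec-link} defines $C(D)$ and proves Theorem~\ref{thm-main}; the central step is Proposition~\ref{prop-key}.
Section~\ref{sec-funct} proves Theorem~\ref{thm-funct}, and Section~\ref{sec-future} comments on colored links.

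\section{Algebraic Background}\label{sec-alg}

\subsection{Conventions}
Fix $N\geq1$ and a commutative ring $\Bbbk$ containing $\frac12$. Put
\[
\Bbbk[X]:=\Bbbk[X_1,\dots,X_N],\qquad R:=\Bbbk[X]^{S_N},\qquad K:=\Bbbk[X]\bigl[(X_i-X_j)^{-1}: i\neq j\bigr].
\]
All variables have degree $2$, and $q$ and $t$ raise the quantum and cohomological degrees by one.
Tensor products are over $R$, and $M_K:=M\otimes K$.

The algebra $A:=R[x]/\prod_j(x-X_j)$ is free over $R$.
It is also the ring of polynomials in $x$ and an alphabet $\hat x$ of $N-1$ further variables which are symmetric in $\hat x$.
The substitutions $x\mapsto X_b$ identify $A_K$ with $K^N$, and the corresponding idempotents are
\[
\pi_b(x):=\delta_b^{-1}\prod_{j\neq b}(x-X_j),\qquad\text{where}\quad \delta_b:=\prod_{j\neq b}(X_b-X_j).
\]

\subsection{The Witt algebra}
The Lie algebra $\Witt$ has basis $(L_n)_{n\geq-1}$ and bracket $[L_n,L_m]=(n-m)L_{n+m}$.
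It acts by derivations on the rings above, with $L_ny=-y^{n+1}$ for each variable $y$.
For alphabets $Y,Y'$ with power sums $p_k$, set
\[
h_n(Y,Y'):=\sum_{k=0}^n p_k(Y)\,p_{n-k}(Y'),\qquad \eta_n(x):=h_n(x,\hat x)\in A .
\]
Since $L_n(y-y')=-h_n(y,y')(y-y')$, the operator $L_n$ multiplies $\prod_{y\in Y,\,y'\in Y'}(y-y')$ by $-h_n(Y,Y')$. In particular
\begin{equation}\label{eq-delta}
L_n\delta_b=-\eta_n(X_b)\,\delta_b .
\end{equation}

\subsection{Twisted actions}
Actions of $\Witt$ on modules over these rings always satisfy the Leibniz rule.
If a sequence $(\tau_n)$ of ring elements satisfies $L_n\tau_m-L_m\tau_n=(n-m)\tau_{n+m}$, then $L_n+\tau_n$ is again an action on any such module $M$.
We denote this \emph{twist} by $M\{\tau_n\}$.
The condition is linear in $\tau$.
It holds for $h_n(Y,Y')$, which is a logarithmic derivative, and for $(n+1)x^n$, because $n(n+1)-m(m+1)=(n-m)(n+m+1)$.

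\subsection{The relative homotopy category}
Take the homotopy category of complexes of graded $R$-modules with a $\Witt$-action.
The \emph{relative homotopy category} is its Verdier quotient by the complexes that are contractible over $R$.
Thus an equivariant chain map becomes invertible as soon as it is a homotopy equivalence over $R$.
This is the only property we need.

\section{The \texorpdfstring{$\Witt$}{Witt}-action on Foams}\label{sec-foam}

\subsection{Webs and foams}
We use the $\gl_N$-webs and foams of \cite{RW20}, with the conventions of \cite{QRSW24}.
A facet of thickness $m$ has an alphabet $Y$ of size $m$ and a complementary alphabet $\hat Y$ of size $N-m$.
It may be decorated by a polynomial symmetric in each of them.
Up to isotopy, a foam is a composite of traces of isotopies and of basic foams: decorations, associativity foams, and those listed in \eqref{eq-table} below.

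Let $\langle-\rangle$ be the Robert--Wagner evaluation of closed foams.
For $F,G\colon\varnothing\to\Gamma$ put $\langle F,G\rangle:=\langle\overline G\circ F\rangle$, where $\overline G$ is the reflection of $G$.
The \emph{state space} $\F(\Gamma)$ is the $R$-span of these foams modulo the radical of this symmetric form.
Decorations on the edges of $\Gamma$ act on $\F(\Gamma)$ by commuting self-adjoint operators.
The form stays nondegenerate on $\F(\Gamma)_K$, since $\Bbbk[X]$ is free over $R$ and $K$ is obtained from it by inverting non-zero-divisors.

We use three standard facts from \cite{RW20}; see also \cite[Section 2]{ETW18}.

\begin{enumerate}
\item[(F1)] \emph{Evaluation.}
A coloring gives each facet of thickness $m$ an $m$-element subset of $\{1,\dots,N\}$, so that along a binding the thick subset is the disjoint union of the thin ones.
The evaluation of a closed foam $F$ is a sum of terms indexed by its colorings, and it lies in $R$ in degree $\deg F$.
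A decoration multiplies each term by its value on the variables $X_i$ that color the facet.
In particular, the alphabet of a thick facet acts as the union of the two adjacent thin alphabets.

\item[(F2)] \emph{Neck cutting.}
The state space of $k$ circles of thickness one is a free $A^{\otimes k}$-module on the foam made of $k$ cups, which has degree $-k(N-1)$.
Likewise, a foam in a cylinder from $k$ disjoint arcs of thickness one to the same arcs equals, as a local relation, the identity decorated by an element of $A^{\otimes k}$.

\item[(F3)] \emph{Zip relations.}
For two parallel strands of thickness one, both composites of the zip and the unzip equal, up to a common sign, the difference of the variables at two diagonally opposite ends.
\end{enumerate}

\subsection{The \texorpdfstring{$\Witt$}{Witt}-action}
Fix $\lambda,\mu,s\in\Bbbk$ and put
\[
\ell_n(Y,Y'):=(n+1)\bigl(\lambda\,p_n(Y)p_0(Y')+\mu\,p_0(Y)p_n(Y')\bigr),\qquad
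\theta_n:=\ell_n+(s-\tfrac12)h_n .
\]
The operator $\bL_n$ acts on decorations as $L_n$ and kills traces of isotopies and associativity foams.
It multiplies the other basic foams by the following decorations:
\begin{equation}\label{eq-table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{lr@{\qquad\quad}lr}
\text{digon-cup}&\theta_n+\frac12h_n&\text{digon-cap}&-\theta_n+\frac12h_n\\
\text{zip}&\theta_n-\frac12h_n&\text{unzip}&-\theta_n-\frac12h_n\\
\text{cup, cap}&\frac12h_n(Y,\hat Y)&\text{saddle}&-\frac12h_n(Y,\hat Y).
\end{array}
\end{equation}
In the first two rows the arguments are the alphabets of the left and right thin facets.
On composites, $\bL_n$ is defined by the Leibniz rule.

\begin{thm}[{\cite[Section 4]{QRSW24}}]\label{thm-qrsw}
The operators $\bL_n$ define an action of $\Witt$ on each $\F(\Gamma)$, and $\langle\bL_nF\rangle=L_n\langle F\rangle$ for closed foams $F$.
\end{thm}

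Let $\nabla_n$ denote $\bL_n$ for the parameters $(\lambda,\mu,s)=(0,0,\frac12)$, where $\theta_n=0$.
For a web $\Gamma$, let $\Theta_n(\Gamma)$ be half the sum over its vertices of $\theta_n(Y,Y')$, where $Y,Y'$ are the alphabets of the left and right thin edges at the vertex.

\begin{lem}\label{lem-form}
On $\F(\Gamma)$ one has $\bL_n=\nabla_n+\Theta_n(\Gamma)$ and
\begin{equation}\label{eq-form}
L_n\langle F,G\rangle=\langle\nabla_nF,G\rangle+\langle F,\nabla_nG\rangle .
\end{equation}
\end{lem}

\begin{proof}
Every basic foam $F\colon\Gamma\to\Gamma'$ satisfies $\bL_nF-\nabla_nF=\Theta_n(\Gamma')F-F\,\Theta_n(\Gamma)$.
Indeed, $\theta_n$ enters \eqref{eq-table} with a plus sign when two vertices are created and a minus sign when two are removed.
For associativity foams both sides vanish, because $\theta_n$ is additive in each alphabet.
These differences telescope under composition, which gives the first claim.
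When $\theta_n=0$, the table is invariant under reflection, so $\nabla_n\overline G=\overline{\nabla_nG}$.
Theorem~\ref{thm-qrsw} applied to $\overline G\circ F$ now gives \eqref{eq-form}.
\end{proof}

\section{\texorpdfstring{$\Witt$}{Witt}-equivariant Link Homology}\label{sec-link}

\subsection{Definition of the complex}
The crossings cut an oriented link diagram $D$ into edges, and each edge $e$ has a variable $x_e$.
At a crossing of sign $\epsilon$, drawn pointing upwards, call the left and right incoming variables $x,y$ and the left and right outgoing variables $x',y'$.
Let $z\in\{x,y\}$ be the variable on the over-strand.
The crossing has a \emph{smooth} resolution $\Gsm$, made of two parallel arcs, and a \emph{thick} resolution $\Gth$, with one edge of thickness two.

\begin{dfn}[\cite{GR25}]\label{dfn-complex}
The complex $C(D)$ is obtained by applying $\F$ to the cube of resolutions built from
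\begin{align*}
\epsilon=+1:&\qquad q^{N}\,\Gth\{-\ell_n(x',y')-s\,h_n(x,y)\}\xrightarrow{\ \text{unzip}\ }q^{N-1}\,\Gsm,\\
\epsilon=-1:&\qquad q^{1-N}\,\Gsm\xrightarrow{\ \text{zip}\ }q^{-N}\,\Gth\{-\ell_n(x',y')+(1-s)h_n(x,y)\},
\end{align*}
with $\Gsm$ in cohomological degree $0$.
Both terms are further twisted by the \emph{framing correction} $-\frac\epsilon2\eta_n(z)$.
A \emph{red dot} with label $(\alpha,\beta)\in\Bbbk^2$ on an edge $e$ twists every resolution by $-\alpha\,\eta_n(x_e)-\beta(n+1)x_e^n$.
A dot with label $(\alpha,0)$ is called a \emph{solid} dot with label $\alpha$.
\end{dfn}

By \eqref{eq-table}, each edge map of the cube is equivariant.

\begin{rmk}
In \cite{GR25} the framing correction is drawn on the lower left edge.
For knots its position does not matter, by Theorem~\ref{thm-main}.
For links we put it on the over-strand, so that the two corrections in a second Reidemeister move lie on the same component.
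The framed complex involves no such choice.
\end{rmk}

\begin{lem}\label{lem-param}
The complex $C(D)$ with parameters $(\lambda,\mu,s)$ equals the complex with parameters $(0,0,\frac12)$ of the same diagram with extra red dots, whose labels sum to zero on each component.
\end{lem}

\begin{proof}
At a thick crossing, symmetric polynomials in $x,y$ and in $x',y'$ agree.
Hence the contribution of its two vertices to $\Theta_n$, added to the twist of $\Gth$, is
\[
-\tfrac\epsilon2\,h_n(x,y)+\tfrac{\lambda-\mu}2\,(n+1)(x^n-x'^n).
\]
The first term is free of parameters.
The second vanishes on $\Gsm$, so it may be imposed on both resolutions.
It is then a pair of opposite red dots, one on the strand entering from the left and one on the strand entering from the right.
Their total on a component is proportional to its algebraic intersection number with the other components in the plane, which is zero.
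\end{proof}

\emph{From now on we may therefore take $(\lambda,\mu,s)=(0,0,\frac12)$.}
Apart from the red dots, the action on a resolution is given by two sums over crossings:
\begin{equation}\label{eq-action}
L_n=\nabla_n-\frac12\sum_{\text{thick}}\epsilon\,h_n(x,y)-\frac12\sum_{\text{all}}\epsilon\,\eta_n(z).
\end{equation}

Without its $\Witt$-action, $C(D)$ is the usual foam complex for the homology of \cite{KR08} over $R$.
By (F3), the variables of two edges on the same component act on it by homotopic maps.
We also need its classical invariance theorem \cite[Theorem~3.5]{ETW18}.
This holds over $\mathbb Z$, and hence over $\Bbbk$; see \cite{QR16,RW20} and the discussion of integrality in \cite{ETW18}.

\begin{thm}\label{thm-classical}
If two tangle diagrams in a disk differ by Reidemeister moves, then their complexes of webs, with twists ignored, are homotopy equivalent.
The maps and homotopies preserve the quantum degree and are \emph{local}: their entries are $R$-linear combinations of foams in the cylinder over the disk.
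\end{thm}

\subsection{Lee summands}
For a map $c$ from the edges of $D$ to $\{1,\dots,N\}$, put $\pi_c:=\prod_e\pi_{c(e)}(x_e)$.
These idempotents split $C(D)_K$ into subcomplexes on which $x_e$ acts as $X_{c(e)}$.
They commute with $L_n$ and $\nabla_n$, because a derivation of a commutative ring kills idempotents.

By (F1) and nondegeneracy, $\pi_c$ acts as zero on a resolution unless the following holds at every crossing:
\begin{equation}\label{eq-adm}
\begin{aligned}
\text{smooth:}&\quad c(x)=c(x')\ \text{ and }\ c(y)=c(y'),\\
\text{thick:}&\quad c(x)\neq c(y)\ \text{ and }\ \{c(x),c(y)\}=\{c(x'),c(y')\}.
\end{aligned}
\end{equation}
A \emph{state} is such a map $a$ that is constant on each component; we call its values colors.
Let $D_a$ be the resolution that is thick exactly where strands of different colors cross.

\begin{lem}\label{lem-lee}
If $c$ is not a state, then $\pi_cC(D)_K$ is acyclic.
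If $a$ is a state, then $\pi_aC(D)_K$ is a shift of $\pi_a\F(D_a)_K$, with zero differential.
\end{lem}

\begin{proof}
In the first case, some unit $X_i-X_j$ acts by a null-homotopic map.
In the second, $D_a$ is the only resolution satisfying \eqref{eq-adm}.
\end{proof}

Given a state $a$ and $i<j$, keep only the components of $D$ colored $i$ or $j$, and reverse those colored $j$.
Let $r_{ij}$ be the number of Seifert circles of the resulting diagram.

\begin{lem}\label{lem-pole}
For every $v\in\F(D_a)$, the product $\langle v,\pi_av\rangle\prod_{i<j}(X_i-X_j)^{r_{ij}}$ lies in $\Bbbk[X]$.
\end{lem}

\begin{proof}
Fix $i<j$ and mark one edge of $D$ on each of the $r_{ij}$ circles.
In the product $\pi_a$, replace the factor of every unmarked edge colored $i$ or $j$ by
\[
\pi_i+\pi_j=1-\sum_{b\neq i,j}\pi_b ,
\]
and call the result $\pi'$.
Only the $r_{ij}$ marked factors of $\pi'$ have $X_i-X_j$ in their denominators.
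The form on $\F(D_a)$ takes polynomial values, so $\langle v,\pi'v\rangle$ has a pole of order at most $r_{ij}$ along $X_i=X_j$.

Now $\pi'=\sum_c\pi_c$, where $c$ is obtained from $a$ by exchanging $i$ and $j$ on some set $S$ of unmarked edges.
Suppose that $c$ satisfies \eqref{eq-adm} for $D_a$.
Then each of the following pairs of edges lies inside $S$ or outside $S$:
\begin{itemize}
\item where equal colors cross, two edges joined by $\Gsm$;
\item where $i$ crosses $j$, the two incoming edges, and also the two outgoing edges;
\item where $i$ or $j$ crosses a third color, the two edges colored $i$ or $j$.
\end{itemize}
These are exactly the pairs of consecutive edges on the Seifert circles.
So $S$ is a union of circles, and it is empty because it avoids the marked edges.
Thus $\pi'v=\pi_av$, and the bound holds for $\langle v,\pi_av\rangle$.
The bounds for different pairs combine, since each difference $X_i-X_j$ is a non-zero-divisor modulo any other.
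\end{proof}

\subsection{Elementary moves}
Let $\sigma_1,\sigma_2$ be the usual pictures of the braid generators, without orientations.

\begin{dfn}
An \emph{elementary tangle} $T$ is one of
\[
\text{a positive curl},\qquad \sigma_1^{\pm1}\sigma_1^{\mp1},\qquad \sigma_1\sigma_2\sigma_1(\sigma_2\sigma_1\sigma_2)^{-1},
\]
with any orientations and any red dots.
It has $k=1,2,3$ strands and writhe $w=1,0,0$ respectively.
An \emph{elementary move} $D\rightsquigarrow D_0$ replaces $T$ by the tangle $T_0$ of $k$ parallel strands, keeping each red dot on its strand.
\end{dfn}

Let $\widehat T$ be the closure of $T$ by $k$ disjoint arcs, as for a braid. It is a diagram of the $k$-component unlink.

\begin{lem}\label{lem-seifert}
Let $a=(a_1,\dots,a_k)$ be a state of $\widehat T$ and put $\delta:=\delta_{a_1}\cdots\delta_{a_k}$. Then
\[
\prod_{i<j}(X_i-X_j)^{r_{ij}}=\pm\,\delta^{1+w}.
\]
\end{lem}

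\begin{proof}
We must show that $r_{ij}=(1+w)m$, where $m$ is the number of components colored $i$ or $j$.
This holds for the closed curl, which has two Seifert circles.
In the other cases, the curves underlying $\widehat T$ can be drawn on $S^2$ as two or three great circles in general position.
Take $m$ of them, with any orientations.
Their oriented normal vectors are linearly independent, so some vector has positive inner product with all of them.
Around that axis the circles form a closed $m$-strand braid, which has $m$ Seifert circles.
\end{proof}

For an elementary move, Theorem~\ref{thm-classical} gives local homotopy inverse maps $f\colon C(D_0)\to C(D)$ and $g\colon C(D)\to C(D_0)$.
Since the complex of $T_0$ has only one term, $gf=1$.

\begin{prop}\label{prop-key}
For every $n\geq-1$, one has $gL_nf=L_n$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to the closure.}
The twists located outside $T$ commute with $f$.
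By the Leibniz rule, $gL_nf-L_n=g(L_nf-fL_n)$ is therefore given by a linear combination of foams from $T_0$ to $T_0$ that does not depend on the rest of $D$.
By (F2), it is multiplication by an element $\gamma_n\in A^{\otimes k}$.
To show that $\gamma_n=0$, we may take $D=\widehat T$.

Then $C(D_0)$ is free over $A^{\otimes k}$ on the union of cups $u$, where the variables $x_1,\dots,x_k$ sit on the closing arcs.
Hence $\KR(D)$ is free over $A^{\otimes k}$ on the class of $v:=f(u)$.
Variables on one component act equally on homology, so a red dot contributes the same term to $gL_nf$ and to $L_n$.
We may thus discard the red dots.
By \eqref{eq-table}, $L_nu=\frac12\sum_l\eta_n(x_l)\,u$, and so
\begin{equation}\label{eq-class}
L_n[v]=\Bigl(\gamma_n+\tfrac12\sum_{l}\eta_n(x_l)\Bigr)[v].
\end{equation}

\emph{Step 2: the norm determines $\gamma_n$.}
Fix a state $a$ and put
\[
v_a:=\pi_av,\qquad Q:=\langle v_a,v_a\rangle,\qquad \gamma:=\gamma_n(X_{a_1},\dots,X_{a_k}),\qquad \eta:=\sum_l\eta_n(X_{a_l}).
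\]
By Lemma~\ref{lem-lee}, $\pi_a\F(D_a)_K$ is the summand $\pi_{a_1}(x_1)\cdots\pi_{a_k}(x_k)\KR(D)_K$ of the homology.
It is therefore free over $K$ on $v_a$.
It is also an orthogonal summand of a nondegenerate form, so $Q$ is a non-zero-divisor.

Any two components of $\widehat T$ cross exactly twice, with opposite signs and the same over-strand.
On $\pi_a\F(D_a)_K$ these two crossings cancel, both in \eqref{eq-action} and in the grading shift.
Only the smooth crossing of the curl is left.
So in all cases the action on this summand is $L_n=\nabla_n-\frac w2\eta$, and its quantum shift is $q^{w(N-1)}$.
Now \eqref{eq-class} reads $\nabla_nv_a=(\gamma+\frac{1+w}2\eta)\,v_a$, and \eqref{eq-form} gives
\begin{equation}\label{eq-norm}
L_nQ=\bigl(2\gamma+(1+w)\eta\bigr)Q .
\end{equation}

\emph{Step 3: the degree determines the norm.}
Let $v'$ be the component of $v$ in $\F(D_a)$, so that $Q=\langle v',\pi_av'\rangle$.
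By Lemmas~\ref{lem-pole} and~\ref{lem-seifert}, $\delta^{1+w}Q$ is a polynomial.
Since $f$ preserves degrees, $v'$ is a combination of foams of degree
\[
-k(N-1)-w(N-1)=-(1+w)k(N-1).
\]
The degree of $Q$ is twice this number, while $\deg\delta=2k(N-1)$.
So $\delta^{1+w}Q$ is a polynomial of degree zero, that is, a constant.
By \eqref{eq-delta}, it follows that $L_nQ=(1+w)\eta\,Q$.

Comparing with \eqref{eq-norm} gives $2\gamma Q=0$, so $\gamma=0$.
This holds for every state, and $A^{\otimes k}$ embeds in $A^{\otimes k}_K=\prod_aK$.
Hence $\gamma_n=0$.
\end{proof}

\begin{cor}\label{cor-roof}
An elementary move gives an isomorphism $C(D)\cong C(D_0)$ in the relative homotopy category, which induces the same map as $g$ on homology.
\end{cor}

\begin{proof}
Let $d'$ be the part of the differential of $C(D)$ coming from the crossings of $T$, and let $C^i$ be the part of $C(D)$ to which these crossings contribute cohomological degree $i$.
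We have $d'f=0$, $gd'=0$ and $1-fg=d'H+Hd'$, for a local homotopy $H$ which lowers $i$ by one and anticommutes with the rest of the differential.
Consider the $\Witt$-stable subcomplex
\[
Z:=\bigoplus_{i<0}C^i\ \oplus\ \ker(d'|_{C^0}).
\]
It contains the image of $f$ and is preserved by $H$.
So $f$ is a homotopy equivalence over $R$ both to $Z$ and to $C(D)$.
The same is then true of both arrows in
\[
C(D)\hookleftarrow Z\xrightarrow{\ g\ }C(D_0).
\]
It remains to see that $g|_Z$ is equivariant.
For $i<0$, both $g$ and $gL_n$ vanish on $C^i$.
If $\xi\in\ker(d'|_{C^0})$, then $\xi=fg\xi+d'H\xi$, and Proposition~\ref{prop-key} gives
\[
gL_n\xi=gL_nf\,g\xi+gd'L_nH\xi=L_n\,g\xi.\qedhere
\]
\end{proof}

\subsection{The Reidemeister moves}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemma~\ref{lem-param} and Corollary~\ref{cor-roof}, it suffices to obtain the following moves, with all orientations, from elementary moves and their inverses.
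Planar isotopies act equivariantly by definition.

\emph{Reidemeister II} is elementary.

\emph{Sliding a red dot through a crossing.}
Write $\sigma=\sigma_1^{\pm1}$ for the crossing and $\bullet$ for the dot.
In $\sigma\,\sigma^{-1}\bullet\sigma$, canceling the first two crossings leaves $\bullet\,\sigma$, and canceling the last two leaves $\sigma\,\bullet$ with the dot on the same strand.
So the dots on a component can be merged into one and kept away from the remaining moves.

\emph{Reidemeister III.}
The tangle $\sigma_1\sigma_2\sigma_1(\sigma_2\sigma_1\sigma_2)^{-1}\sigma_2\sigma_1\sigma_2$ reduces to $\sigma_2\sigma_1\sigma_2$ by one elementary move, and to $\sigma_1\sigma_2\sigma_1$ by three moves of type II.
As usual, the other versions of the third move follow from this one and type II.

\emph{Reidemeister I.}
Removing a positive curl, on either side of the strand, is elementary.
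To remove a negative curl, create a positive curl next to it on the other side.
The pair cancels by moves of types II and III (the Whitney trick).
\end{proof}

\subsection{Framed invariance}
The framed complex $C^{\mathrm{fr}}(D)$ of \cite{GR25} is obtained from Definition~\ref{dfn-complex} by omitting the framing corrections and shifting each crossing by $(tq^{1-N})^\epsilon$.

\begin{cor}\label{cor-framed}
In the relative homotopy category, $C^{\mathrm{fr}}(D)$ is an invariant of framed oriented links.
\end{cor}

\begin{proof}
Up to a shift determined by the writhe, $C^{\mathrm{fr}}(D)$ is $C(D)$ with an extra solid dot of label $-\epsilon/2$ on the over-strand of each crossing.
The total of these labels on a component is $-\frac12$ times the sum of its framing and its linking numbers with the other components.
These totals and the writhe are invariants of the framed link, so Theorem~\ref{thm-main} applies.
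\end{proof}

\section{Functoriality}\label{sec-funct}

A movie of a cobordism $\Sigma$ gives a composite $\KR(\Sigma)$ of Reidemeister maps, cups, caps and saddles, which depends only on $\Sigma$ \cite[Theorem~4.5]{ETW18}.
A local homotopy equivalence of degree zero between the two sides of a Reidemeister move is unique up to homotopy and an invertible scalar \cite[Lemma~4.6]{ETW18}.

\begin{proof}[Proof of Theorem~\ref{thm-funct}]
The extra dots of Lemma~\ref{lem-param} cancel on homology, so we may keep the parameters $(0,0,\frac12)$.
First omit the red dots.
For each Reidemeister move, the proof of Theorem~\ref{thm-main} gives a composite of maps $f$ and $g$ that is equivariant on homology.
By uniqueness, the Reidemeister maps in $\KR(\Sigma)$ are equivariant too.

By \eqref{eq-table}, commuting $L_n$ past a cup or cap inserts the decoration $\frac12\eta_n$, and commuting it past a saddle inserts $-\frac12\eta_n$.
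On homology, decorations move freely along the components of each frame of the movie.
Since $\Sigma$ is connected, inserting $\eta_n$ anywhere on it gives one and the same map $\Phi_n$.
Restoring the red dots, we find
\[
L_n\circ\KR(\Sigma)-\KR(\Sigma)\circ L_n=\Bigl(\frac{\chi(\Sigma)}2-\alpha_2+\alpha_1\Bigr)\Phi_n=0.\qedhere
\]
\end{proof}

\section{Future Directions}\label{sec-future}

The invariant form exists for webs of any thickness, and Lee's decomposition is known for links colored by exterior powers \cite{RoW16}.
It seems likely that the same degree count proves the colored invariance theorem of \cite{GR26} without a reduction to thickness one.
This would require tracking the twists and grading shifts of the Rickard complexes on Lee summands, which we have not done here.

\end{document}
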